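\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Higher relation modules and limits over free presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\begin{abstract}
We study the limit of the groups $\gamma_nR/[\gamma_nR,F]$, $n\geq2$, over the free presentations $G=F/R$ of a group $G$. If $n=p^k$ and $G$ has no $p$-torsion, then both this limit and the torsion subgroup of $\gamma_nR/[\gamma_nR,F]$ are shown to be $H_{2k+2}(G,\Z/p)$. For an arbitrary group $G$, we prove that the limit vanishes unless $n$ is a power of a prime $p$, that it is then killed by $p$ (by $4$ if $p=2$), and we compute it for $n=p$. We also prove that the map from the limit to $H_{2n}(G,\Z)$, whose image was shown by Emmanouil and Mikhailov to be $n$-torsion, is always zero.
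\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Any presentation of a group $G$ as a quotient $F/R$ of a free group gives rise to central extensions
\[ 1\longrightarrow\gamma_nR/[\gamma_nR,F]\longrightarrow F/[\gamma_nR,F]\longrightarrow F/\gamma_nR\longrightarrow1,\qquad n\geq2, \]
where $(\gamma_nR)_n$ is the lower central series of $R$. C.K.\ Gupta \cite{Gu} discovered that the kernel may have torsion when $n=2$ and $G$ is free abelian, and Kuz'min \cite{Ku} identified that torsion with $H_4(G,\Z/2)$. Assume that $G$ has no element of prime order dividing $n$. St\"ohr proved that the torsion subgroup of $\gamma_nR/[\gamma_nR,F]$ is then $H_4(G,\Z/p)$ if $n=p$ is a prime \cite{S1} and $H_6(G,\Z/2)$ if $n=4$ \cite{S2}. Johnson and St\"ohr \cite{JS} proved that it is trivial if $n$ is not a prime power. To our knowledge, the remaining cases $n=8,9,16,25,27,\ldots$ have been open, even for free abelian $G$.

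Emmanouil and Mikhailov \cite{EM} approached these groups by means of limits over the category ${\mathfrak P}$ of free presentations of $G$. They proved that $\varprojlim H_0(G,R_{ab}^{\otimes n})\simeq H_{2n}(G,\Z)$, where $R_{ab}$ is the relation module, and that the embedding of the free Lie ring on $R_{ab}$ into the tensor ring induces a map
\[ \ell_n:\varprojlim\gamma_nR/[\gamma_nR,F]\longrightarrow H_{2n}(G,\Z) \]
whose image is killed by $n$. They also noted that the limit itself is killed by $n$ if $n\geq3$, and asked whether $\ell_n$ is then injective. For groups without $p$-torsion and $n=p$, the limit was identified with $H_4(G,\Z/p)$ by Ivanov and Mikhailov \cite{IM} for $p=2,3$ and by Golub, Ionin and Mukoseev \cite{GIM} for all primes.

In this paper, we settle the case of prime powers. If $G$ has no element of order $p$ and $n=p^k$, $k\geq1$, we prove that
\[ \mathrm{tors}\,\big(\gamma_nR/[\gamma_nR,F]\big)=\varprojlim\gamma_nR/[\gamma_nR,F]\simeq H_{2k+2}(G,\Z/p). \]
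The proof allows coefficients in any $\Z G$-module and also gives the higher homology of $G$ with coefficients in $\gamma_nR/\gamma_{n+1}R$.

The formula fails for groups with $p$-torsion, and the rest of the paper is about arbitrary groups. We show that the limit is zero if $n$ is not a prime power. If $n=p^k$, we lower the bound $n$ on its exponent to $p$ for odd $p$ and to $4$ for $p=2$. For $n=p$, we obtain an isomorphism
\[ \varprojlim\gamma_pR/[\gamma_pR,F]\simeq\mathrm{coker}\Big(\bigoplus_{C\subseteq G,\ |C|=p}H_4(C,\Z/p)\longrightarrow H_4(G,\Z/p)\Big). \]
Finally, we give \cite[Theorem 4.1]{EM} its sharpest possible form:
\[ \ell_n=0\quad\mbox{for every group $G$ and every $n\geq2$.} \]

The paper is organized as follows. Section 1 collects some facts about relation modules and free Lie rings. In Section 2, we compute the cohomology of the free Lie ring on a cosimplicial $2$-sphere, and in Section 3 we deduce the formula for prime powers. Sections 4 and 5 deal with the exponent of the limit and with the case of prime degree. The vanishing of $\ell_n$ is proved in Section 6, by localizing the Tate cohomology of an elementary abelian group that permutes the factors of $R_{ab}^{\otimes n}$.

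\section{Some generalities on relation modules and free Lie rings}

We fix a group $G$. The objects of ${\mathfrak P}$ are the epimorphisms $F\to G$ with $F$ free, and the morphisms are the homomorphisms over $G$. There is a morphism between any two objects, and hence the limit of a functor on ${\mathfrak P}$ may be regarded as a subgroup of each of its values. Given a presentation $G=F/R$, let ${\mathfrak f}$ be the augmentation ideal of $F$. The module $P=\Z G\otimes_{\Z F}{\mathfrak f}$ is free and there is a natural $\Z$-split exact sequence
\begin{equation}\label{rel}
0\longrightarrow R_{ab}\stackrel{\mu}{\longrightarrow}P\stackrel{\sigma}{\longrightarrow}\Z G\longrightarrow\Z\longrightarrow0
\end{equation}
(cf.\ \cite[Chapter II, Proposition 5.4]{Br}). We denote its class by $\chi\in H^2(G,R_{ab})$.

For a free abelian group $A$, let $\LL A=\bigoplus_n\LL_nA$ be the free Lie ring on $A$; the group $\LL_nA$ is a direct summand of $A^{\otimes n}$. Since $R$ is free, we have $\gamma_nR/\gamma_{n+1}R=\LL_nR_{ab}$ and $\gamma_nR/[\gamma_nR,F]=H_0(G,\LL_nR_{ab})$. For a $\Z G$-module $M$, we put
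\[ I_n(G,M)=\varprojlim H_0(G,M\otimes\LL_nR_{ab}), \]
where the action on tensor products is diagonal. The map $\ell_n$ is the limit of the maps $l_n:H_0(G,\LL_nR_{ab})\to H_0(G,R_{ab}^{\otimes n})$ induced by inclusion.

\begin{Lemma}\label{class}
Let $\Phi$ be a functor, not necessarily additive, from $\Z$-free $\Z G$-modules to abelian groups, and let $y\in\varprojlim\Phi(R_{ab}^{\otimes a})$, where $a\geq1$. If $f:R_{ab}^{\otimes a}\to A$ is a map of $\Z$-free $\Z G$-modules, then $\Phi(f)(y)$ depends only on the class $f_*(\chi^a)\in H^{2a}(G,A)$.
\end{Lemma}

\begin{proof}
We tensor \eqref{rel} with $R_{ab}^{\otimes j}$, $0\leq j<a$, and splice. The result is a partial free resolution of $\Z$, which represents $\pm\chi^a$ and begins with $1\otimes\mu:R_{ab}^{\otimes a}\to R_{ab}^{\otimes a-1}\otimes P$. Hence, if $f$ and $f'$ give the same class, then $f'=f+g(1\otimes\mu)$ for some $\Z G$-linear map $g$.

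The relation module of the presentation $F*F\to G$ is the kernel of $(\sigma,\sigma):P\oplus P\to\Z G$. The two inclusions of $F$ induce the maps $\iota_1=(\mu,0)$ and $\iota_2=(0,\mu)$ from $R_{ab}$ into it. On that kernel we define $\alpha(u,v)=\mu^{-1}(u+v)$ and $\beta(u,v)=v$, and we put $h=f\alpha^{\otimes a}+g(\alpha^{\otimes a-1}\otimes\beta)$. Then $h\iota_1^{\otimes a}=f$ and $h\iota_2^{\otimes a}=f'$. The result follows, since $\Phi(\iota_1^{\otimes a})(y)=\Phi(\iota_2^{\otimes a})(y)$.
\end{proof}

Since $\mu_*\chi=0$, we obtain the following consequence.

\begin{Corollary}\label{kerP}
The map $H_0(G,M\otimes\LL_nR_{ab})\to H_0(G,M\otimes\LL_nP)$ induced by $\mu$ vanishes on $I_n(G,M)$. \qed
\end{Corollary}

Let $w$ be a bracket monomial of length $|w|$ in two letters, and let $A,B$ be free abelian groups. We denote by $T_w$ the tensor product of $|w|$ factors obtained by replacing the letters by $A$ and $B$. Bracketing according to $w$ defines a map $T_w\to\LL(A\oplus B)$, which extends to a Lie ring homomorphism on $\LL T_w$. The next statement is the well-known algebraic form of the Hilton--Milnor theorem.

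\begin{Lemma}\label{HM}
For each $n$ there is a finite set of monomials $w$, of lengths dividing $n$, such that the natural map $\bigoplus_w\LL_{n/|w|}T_w\to\LL_n(A\oplus B)$ is bijective for all $A,B$.
\end{Lemma}

\begin{proof}
Lazard elimination \cite[Chapter 0]{Re} gives
$\LL(A\oplus B)=\LL A\oplus\LL(\bigoplus_{j\geq0}B\otimes A^{\otimes j})$.
We apply it repeatedly to the last summand, each time eliminating a $T_w$ of least length. After finitely many steps, all remaining generators have length greater than $n$.
\end{proof}

Let $\Lie_n$ be the multilinear part of the free Lie ring on $n$ variables. It is a submodule of the group ring $\Z\Sigma_n$ of the symmetric group, and a direct summand of it as an abelian group. Substitution defines a surjection $\pi:\Lie_n\otimes A^{\otimes n}\to\LL_nA$, which is the restriction of the map $s\otimes a\mapsto s^{-1}a$. Therefore, the norm element $\nu=\sum_{s\in\Sigma_n}s$ acts on $v\in\Lie_n\otimes A^{\otimes n}$ by
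\begin{equation}\label{norm}
\nu v=\sum_{s\in\Sigma_n}s\otimes s\pi(v).
\end{equation}

\begin{Lemma}\label{kerpi}
The kernel of $\pi$ is generated by the elements $sv-v$, $s\in\Sigma_n$, and, if $n=2m$ is even, the elements $[w,w']\otimes a\otimes a$. Here $a\in A^{\otimes m}$, $w\in\Lie_m$, and $w'$ is the copy of $w$ in the last $m$ variables.
\end{Lemma}

\begin{proof}
Let $\LL'A$ be the free non-associative ring on $A$ subject to the identity $[x,y]=-[y,x]$ and the Jacobi identity. In $\LL'A$ the map $y\mapsto[y,y]$ is additive and has central values. Hence, the kernel of $\LL'A\to\LL A$ is spanned by the $[y,y]$ with $y$ a monomial. In particular, $\LL'$ and $\LL$ have the same multilinear parts. As the identities defining $\LL'$ are multilinear, we have $\LL'_nA=H_0(\Sigma_n,\Lie_n\otimes A^{\otimes n})$.
\end{proof}

\section{The free Lie ring on a cosimplicial sphere}

Let $N$ be the normalization functor from cosimplicial modules to cochain complexes and $K$ its inverse, so that $K(D)^m$ is the sum over $j$ of $\binom mj$ copies of $D^j$. We use the following facts from \cite{DP}. The module $N^mX$ is a natural direct summand of $X^m$. The functor $N\LL_nK$ preserves homotopy equivalences of complexes of free abelian groups. If $D$ vanishes above degree $2$, then $N\LL_nK(D)$ vanishes above degree $2n$.

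Let $V=K(\Z[-2])$, where $\Z[-2]$ is $\Z$ placed in degree $2$. It is the $\Z$-dual of the simplicial abelian group $W$ of reduced chains on $S^2=\Delta[2]/\partial\Delta[2]$. In this Section we compute the cohomology of $N\LL_nV$. The corresponding problem for simplicial spheres leads to the lambda algebra \cite{six}; here the answer is much smaller.

For a free abelian group $A$ of finite rank, let $\Sh\,A=\bigoplus_{n\geq0}A^{\otimes n}$ be the commutative ring given by the shuffle product, and let $Q_nA$ be its group of indecomposables in degree $n$. A tensor is a Lie element if and only if it annihilates all proper shuffles \cite[Theorem 3.1]{Re}. Hence,
\begin{equation}\label{dual}
\mathrm{Hom}(Q_nA,\Z)=\LL_n\mathrm{Hom}(A,\Z).
\end{equation}
We also need Radford's theorem, in the integral form of \cite[Theorem 6.1]{Re}: given an ordered basis of $A$, the ring $\Sh\,A$ has a $\Z$-basis consisting of the products $\prod_t t^{[j_t]}$, where $t$ runs over the Lyndon words and $t^{[j]}=t^j/j!$. Thus $\Sh\,A$ is a divided power algebra on the Lyndon words.

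\begin{Lemma}\label{tors}
Let $p$ be a prime. The $p$-primary torsion subgroup of $Q_nA$ is zero if $p\nmid n$, and is naturally isomorphic to $Q_{n/p}A\otimes\Z/p$ otherwise.
\end{Lemma}

\begin{proof}
The group $Q_nA$ is the direct sum of the cyclic groups generated by the $t^{[j]}$ of degree $n$. The order of $t^{[j]}$ is infinite if $j=1$. If $j>1$, it is the greatest common divisor of the $\binom ji$, $0<i<j$, which is $q$ if $j$ is a power of a prime $q$ and $1$ otherwise.

The natural operation $x\mapsto x^{[p]}$ is additive modulo products, and $(xy)^{[p]}=x^py^{[p]}$. It therefore induces an additive map $Q_mA\to Q_{pm}A$, which sends $t^{[j]}$ to $c\,t^{[pj]}$, where $c=(pj)!/(p!\,j!^p)$. If $j=p^r$ with $r\geq0$, then $c$ is prime to $p$ and $t^{[pj]}$ has order $p$. For any other $j$, the element $t^{[pj]}$ is zero in $Q_{pm}A$ and $t^{[j]}$ is zero in $Q_mA\otimes\Z/p$. This proves the Lemma.
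\end{proof}

\begin{Lemma}\label{acyclic}
The simplicial abelian group $Q_nW$ is acyclic for all $n\geq2$.
\end{Lemma}

\begin{proof}
We first show that the ring map $\Sym\,W\to\Sh\,W$ is a homotopy equivalence of graded simplicial abelian groups. The group $\Sym^nW$ consists of the reduced chains on
$(S^2)^{\wedge n}/\Sigma_n={\mathbb C}P^n/{\mathbb C}P^{n-1}=S^{2n}$.
Thus both $W^{\otimes n}$ and $\Sym^nW$ have homology $\Z$, concentrated in degree $2n$, and the projection $W^{\otimes n}\to\Sym^nW$ has degree $n!$. Its composition with $\Sym^nW\to W^{\otimes n}$ is $\nu$, which also has degree $n!$. Hence $\Sym^nW\to W^{\otimes n}$ has degree $1$, as needed.

Let $S=\Z\oplus S^+$ be a graded ring which is commutative and $\Z$-free. The indecomposables of its standard simplicial resolution by symmetric algebras form a simplicial abelian group $B(S)$, where $B_q(S)$ is obtained by applying $\Sym^+$ to the abelian group $S^+$ $q$ times. The homology of $B(S)$ is the Andr\'e--Quillen homology $D_*(S/\Z,\Z)$, and $D_0=S^+/(S^+)^2$. We recall from \cite{Qu} that $D_*$ commutes with localization of the ground ring and with filtered colimits. Moreover, for a polynomial ring modulo a regular sequence, it is the homology of the two-term complex that maps each relation to its linear part.

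In particular, $D_q=0$ for $q>0$ if $S=\Sym\,A$. The same holds for $S=\Sh\,A$. Indeed, $\Sh\,A\otimes\Z_{(p)}$ is generated by the $t_r=t^{[p^r]}$, subject to the relations $t_r^p=c_rt_{r+1}$, where $c_r$ is $p$ times a unit. If we keep finitely many words $t$ and bound $r$, then these relations form a regular sequence, since in decreasing order of $r$ each is monic in a new variable. Their linear parts are linearly independent.

By the first paragraph, $B_q(\Sym\,W)\to B_q(\Sh\,W)$ is a homotopy equivalence for every $q$. Hence the map of total complexes is a quasi-isomorphism. Taking homology in the $q$-direction first, we conclude that $W\to\bigoplus_{n\geq1}Q_nW$ is a quasi-isomorphism.
\end{proof}

\begin{Proposition}\label{sphere}
Let $n\geq2$. If $n=p^k$ for a prime $p$, then $N\LL_nV$ is homotopy equivalent to the complex $\Z\stackrel{p}{\to}\Z$ in degrees $2k+1$ and $2k+2$. If $n$ is not a prime power, then $N\LL_nV$ is contractible.
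\end{Proposition}

\begin{proof}
We fix any prime $p$, write $Q_n$ for $Q_nW\otimes\Z_{(p)}$, and let $\overline Q_n$ be its quotient by the torsion subgroup. By Lemma \ref{tors}, there are exact sequences
\[ 0\to Q_{n/p}/p\to Q_n\to\overline Q_n\to0,\qquad
   0\to\overline Q_n\stackrel{p}{\to}Q_n\to Q_n/p\to0, \]
where $Q_{n/p}=0$ if $p\nmid n$. For $n\geq2$, Lemma \ref{acyclic} gives
\[ H_i(\overline Q_n)\simeq H_{i-1}(Q_{n/p}/p),\qquad H_i(Q_n/p)\simeq H_{i-1}(\overline Q_n). \]
Write $n=p^km$ with $p\nmid m$ and use induction on $k$. If $m>1$, then $\overline Q_n$ and $Q_n/p$ are acyclic. If $m=1$, the induction starts with $Q_1/p=W/p$, whose homology is $\Z/p$ in degree $2$. It shows that the homology of $\overline Q_n$ is $\Z/p$ in degree $2k+1$ and that of $Q_n/p$ is $\Z/p$ in degree $2k+2$.

Letting $p$ vary, we obtain the integral homology of $Q_nW$ modulo its torsion subgroup. By \eqref{dual}, the dual of that simplicial group is $\LL_nV$. The result follows from the universal coefficient theorem, since a complex of free abelian groups is determined up to homotopy by its cohomology.
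\end{proof}

\section{A limit formula for $H_{2k+2}(G,\Z/p)$}

For a bounded cochain complex $D$ of $\Z G$-modules, we write $H_i(G,D)$ for its hyperhomology and $D_G$ for its complex of coinvariants. If the terms of $D$ have no homology in positive degrees, then $H_i(G,D)=H^{-i}(D_G)$.

Given a presentation $G=F/R$, let ${\mathcal C}$ be the complex $P\to\Z G\to\Z$ in degrees $0,1,2$, and let $X=K({\mathcal C})$. Then $V\subseteq X$, and $X^m$ is the direct sum of the trivial module $V^m$ and a free module. Since \eqref{rel} is $\Z$-split, the $\Z G$-linear map $\LL_nR_{ab}\to N\LL_nX$ is a homotopy equivalence over $\Z$. Hence, the inclusion of $V$ induces maps
\[ \theta_i:H_i(G,M\otimes N\LL_nV)\longrightarrow H_i(G,M\otimes\LL_nR_{ab}), \]
which are natural in the presentation. Their domain does not depend on the presentation, so that the image of $\theta_0$ lies in $I_n(G,M)$. By Proposition \ref{sphere}, for $n\geq2$ that domain is $\mathrm{Tor}^{\Z G}_{i+2k+2}(\Z/p,M)$ if $n=p^k$, and is zero if $n$ is not a prime power.

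\begin{Lemma}\label{proj}
Let $q$ be a prime, and assume that $q\nmid n$ or that $G$ has no element of order $q$. Then $(\LL_nX^m/\LL_nV^m)\otimes\Z_{(q)}$ is a projective $\Z_{(q)}G$-module for all $m$.
\end{Lemma}

\begin{proof}
The left-normed bracketing $A^{\otimes n}\to\LL_nA$ restricts to multiplication by $n$ on $\LL_nA$. Hence, if $q\nmid n$, our module is a direct summand of the localization of the free module $(X^m)^{\otimes n}/(V^m)^{\otimes n}$.

In the other case, we choose a $\Z$-basis of the free summand of $X^m$ which is permuted freely by $G$. Then $\LL_nX^m/\LL_nV^m$ is the direct sum of its multihomogeneous components, indexed by non-empty finite multisets of basis elements. The stabilizer $H$ of such a multiset acts freely on its support. Thus $H$ is finite, of order prime to $q$. The localized component is $\Z_{(q)}$-free and hence projective over $\Z_{(q)}H$. Our module is a sum of modules induced from these.
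\end{proof}

This leads to our first main result.

\begin{Theorem}\label{main}
Let $n\geq2$, let $G$ be a group with no element of prime order dividing $n$, and let $M$ be a $\Z G$-module. If $n=p^k$, then there are natural isomorphisms
\[ I_n(G,M)\simeq\mathrm{Tor}^{\Z G}_{2k+2}(\Z/p,M),\qquad
   H_i(G,M\otimes\LL_nR_{ab})\simeq\mathrm{Tor}^{\Z G}_{i+2k+2}(\Z/p,M) \]
for all $i\geq1$. If $n$ is not a prime power, the groups on the left vanish. In either case, $I_n(G,\Z)$ is the torsion subgroup of $\gamma_nR/[\gamma_nR,F]$ for every presentation of $G$. In particular, for $n=p^k$ that torsion subgroup is $H_{2k+2}(G,\Z/p)$.
\end{Theorem}

\begin{proof}
The complex $D=N\LL_nX/N\LL_nV$ is $\Z$-free and concentrated in degrees $0,\ldots,2n$, with $D^0=\LL_nP$. By Lemma \ref{proj}, its terms become projective after localization at any prime. Hence the modules $M\otimes D^m$ have no homology in positive degrees. It follows that $H_i(G,M\otimes D)$ is zero for $i\geq1$ and is a subgroup of $H_0(G,M\otimes\LL_nP)$ for $i=0$. By the long exact sequence, $\theta_i$ is bijective for $i\geq1$ and the sequence
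\[ 0\to H_0(G,M\otimes N\LL_nV)\stackrel{\theta_0}{\to}H_0(G,M\otimes\LL_nR_{ab})\to H_0(G,M\otimes\LL_nP) \]
is exact. Corollary \ref{kerP} now shows that the image of $\theta_0$ is all of $I_n(G,M)$. If $M=\Z$, the first group in this sequence is a torsion group, while the last is torsion-free by Lemma \ref{proj}.
\end{proof}

If $R=F'$ is the commutator subgroup, then $F/\gamma_nF'$ is torsion-free, and we obtain the following.

\begin{Corollary}
Let $F$ be free of finite rank $d$ and let $n=p^k$, $k\geq1$. The elements of finite order in $F/[\gamma_nF',F]$ form an elementary abelian $p$-group of rank $\binom{d}{2k+2}$. \qed
\end{Corollary}

\section{The exponent of the limit}

From now on, $G$ is an arbitrary group. The next argument is modelled on the use of Hopf invariants and Whitehead products to bound torsion in the homotopy groups of spheres.

\begin{Theorem}\label{exp}
Let $M$ be a $\Z G$-module and $n\geq2$. If $n$ is not a prime power, then $I_n(G,M)=0$. If $n$ is a power of a prime $p$, then $I_n(G,M)$ is killed by $p$ for odd $p$, and by $4$ for $p=2$.
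\end{Theorem}

\begin{proof}
Let $x\in I_n(G,M)$ and $0<i<n$. The diagonal induces a map $\LL_nA\to\LL_n(A\oplus A)$. Its component of bidegree $(i,n-i)$, followed by the map induced by addition $A\oplus A\to A$, is multiplication by $\binom ni$. Hence, by Lemma \ref{HM}, multiplication by $\binom ni$ is a sum of natural compositions
\[ \LL_nA\stackrel{\delta_w}{\longrightarrow}\LL_d(A^{\otimes a})\stackrel{\LL_d(w)}{\longrightarrow}\LL_d(\LL_aA)\longrightarrow\LL_nA. \]
Here $w$ involves both letters, $a=|w|\geq2$ and $ad=n$. The case $a=2$ occurs only if $i=n/2$.

We take $A=R_{ab}$ and $\Phi=H_0(G,M\otimes\LL_d(-))$. By naturality, $y=\delta_w(x)$ belongs to $\varprojlim\Phi(R_{ab}^{\otimes a})$. The class $w_*(\chi^a)$ is an iterated bracket of $\chi$ with itself in $H^{even}(G,\LL R_{ab})$, where the bracket is antisymmetric and satisfies the Jacobi identity. Thus $2[\chi,\chi]=0$ and $3[[\chi,\chi],\chi]=0$, so that $[[\chi,\chi],\chi]=0$. Every monomial is a combination of left-normed ones, and hence $w_*(\chi^a)=0$ for $a\geq3$. Lemma \ref{class} gives $\Phi(w)(y)=0$ if $a\geq3$, and $2^d\Phi(w)(y)=\Phi(2w)(y)=0$ if $a=2$. Therefore,
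\[ \binom ni x=0\quad\mbox{if } i\neq n/2,\qquad 2^{n/2}\binom nix=0\quad\mbox{if } i=n/2. \]

For $n=2$, this says that $4x=0$. For $n\geq3$, we have $nx=0$. Let $p$ be a prime dividing $n$ and write $n=p^km$ with $p\nmid m$. If $m>1$, we take $i=p^k$. Then $\binom ni$ is prime to $p$, and $i=n/2$ is possible only for odd $p$; hence the order of $x$ is prime to $p$. If $m=1$, we take $i=n/p$ for odd $p$ and $i=n/4$ for $p=2$. The $p$-adic valuation of $\binom ni$ is then $1$ and $2$ respectively.
\end{proof}

\section{The limit in prime degree}

Let $p$ be a prime. We denote the sign representation by $\sgn$.

\begin{Lemma}\label{cyc}
If $C\subseteq\Sigma_p$ has order $p$, then $H_1(C,\Lie_p)=0$ and $H_p(C,\Lie_p\otimes\sgn)=0$.
\end{Lemma}

\begin{proof}
The Chevalley--Eilenberg complex of a free Lie ring is exact in weights greater than $1$. Its multilinear part in $p$ variables is an exact sequence
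\[ 0\to\sgn\to D_{p-1}\to\cdots\to D_2\to\Lie_p\to0, \]
where $D_j$ is a direct sum indexed by the partitions of the variables into $j$ blocks. For $1<j<p$, the group $C$ permutes these partitions freely, so that $D_j$ is $\Z C$-free. By dimension shifting, the two groups in question are the Tate homology groups $\widehat H_{3-p}(C,\sgn)$ and $\widehat H_2(C,\Z)$, both of which vanish.
\end{proof}

\begin{Theorem}\label{prime}
For any group $G$, the map $\theta_0:H_4(G,\Z/p)\to I_p(G,\Z)$ is surjective. Its kernel is the sum of the images of the groups $H_4(C,\Z/p)$, where $C$ runs over the subgroups of $G$ of order $p$.
\end{Theorem}

\begin{proof}
Let $Y=K(0\to\Z G\to\Z)$, so that $V\subseteq Y\subseteq X$, and let $X_1\subseteq X_2$ be either of these two inclusions. Then $X_1^0=0$ and the terms of $X_2/X_1$ are free. Since $p$ is prime, Lemma \ref{HM} shows that the kernel of $\LL_pX_2/\LL_pX_1\to\LL_p(X_2/X_1)$ is, in each degree, a sum of tensor products involving both $X_1$ and $X_2/X_1$. Its normalization is thus a bounded complex of projective modules in positive degrees, and has $H_i(G,-)=0$ for $i\geq0$. Writing $T_i(-)=H_i(G,N\LL_p(-))$, we obtain an exact sequence
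\begin{equation}\label{four}
T_1(X_2/X_1)\longrightarrow T_0(X_1)\longrightarrow T_0(X_2)\longrightarrow T_0(X_2/X_1).
\end{equation}

A multiset of size $p$ in a free $G$-set either has trivial stabilizer or is an orbit of a subgroup $C$ of order $p$. Hence $\LL_pP$ is the sum of a free module and of modules induced from the $C$-modules $\Lie_p$. By Lemma \ref{cyc}, we have $H_1(G,\LL_pP)=0$. As $X/Y$ is the constant module $P$, the sequence \eqref{four} identifies $T_0(Y)$ with the kernel of $H_0(G,\LL_pR_{ab})\to H_0(G,\LL_pP)$. Since $Y$ is independent of the presentation, Corollary \ref{kerP} gives $T_0(Y)=I_p(G,\Z)$.

Next, $Y/V=\Z G\otimes V_1$, where $V_1=K(\Z[-1])$. We decompose $\LL_p(Y/V)$ according to multisets in $G$. Those with trivial stabilizer give projective modules in positive degrees. Every other $G$-orbit of multisets contains exactly one subgroup $C$ of order $p$. The corresponding component is $\Lie_p\otimes V_1^{\otimes p}$, whose only cohomology is $\Lie_p\otimes\sgn$ in degree $p$. Thus
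\[ T_i(Y/V)=\bigoplus_CH_{i+p}(C,\Lie_p\otimes\sgn),\qquad i\geq0. \]
By Lemma \ref{cyc} and \eqref{four}, there is an exact sequence
\[ \bigoplus_CH_{p+1}(C,\Lie_p\otimes\sgn)\longrightarrow H_4(G,\Z/p)\stackrel{\theta_0}{\longrightarrow}I_p(G,\Z)\longrightarrow0, \]
which is natural for inclusions of groups. A cyclic group $C$ has a presentation with $R_{ab}=\Z$, so that $I_p(C,\Z)=0$ and the first map is onto for $G=C$. By naturality, the summand indexed by $C$ has the same image in $H_4(G,\Z/p)$ as $H_4(C,\Z/p)$.
\end{proof}

\section{The vanishing of the $\ell_n$'s}

Our last main result is the following.

\begin{Theorem}\label{zero}
The map $\ell_n:\varprojlim\gamma_nR/[\gamma_nR,F]\to H_{2n}(G,\Z)$ is zero for every group $G$ and every $n\geq2$.
\end{Theorem}

By Theorem \ref{exp}, we may assume that $n=p^k$. The map $N\LL_nV\to N(V^{\otimes n})$ is null-homotopic, since the two complexes have cohomology $\Z/p$ and $\Z$ respectively, each in a single even degree. Hence $l_n\theta_0=0$, and the case $k=1$ follows from Theorem \ref{prime}. For the rest of the proof we assume that $k\geq2$.

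Let $E\simeq(\Z/p)^k$ be a regular subgroup of $\Sigma_n$; it consists of even permutations. Let $e\in H^*(E,\Z)$ be the product of all non-zero elements of $H^2(E,\Z)$. For a bounded complex $U$ of $\Z E$-modules, we consider the localized Tate hypercohomology
\[ h^*(U)=\widehat H^*(E,\Lie_n\otimes U)[e^{-1}]. \]
Ordinary hypercohomology has the same localization. The class $e$ restricts to zero on every proper subgroup, so that $h^*$ vanishes on sums of modules induced from proper subgroups.

Let $\Pi$ be the order complex of the poset of proper non-trivial partitions of $\{1,\ldots,n\}$. Its only reduced integral cohomology is $\Lie_n\otimes\sgn$, in degree $n-3$ (see \cite{Ro}). Thus $H^j(E,\Lie_n)$ is the reduced equivariant cohomology group $\widetilde H_E^{j+n-3}(\Pi)$. The fixed complex $\Pi^E$ is the Tits building of $E$, and we put $\St=\widetilde H^{k-2}(\Pi^E)$. The following fact is known (cf.\ \cite{AB}).

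\begin{Lemma}\label{fixed}
If $B\subseteq E$ has rank $r\geq1$ and $m=n/p^r$, then $\Pi^B$ is homotopy equivalent to a wedge of spheres of dimension $d_r=m+r-3$.
\end{Lemma}

\begin{proof}
For $m=1$ this is the Solomon--Tits theorem. Let $m>1$. In the lattice of $B$-invariant partitions, a complement $y$ of the partition into orbits consists of the translates of a transversal to the orbits. These complements form an antichain. The Bj\"orner--Walker formula \cite{BW} then states that $\Pi^B$ is equivalent to the wedge, over all $y$, of the suspended joins of the open intervals below and above $y$. These intervals are the partition complex of an $m$-element set and the Tits building of $B$, which are wedges of spheres of dimensions $m-3$ and $r-2$.
\end{proof}

\begin{Lemma}\label{inv}
The map $H^0(E,\Lie_n)\to h^0(\Z)$ is zero.
\end{Lemma}

\begin{proof}
Let $u\in H^0(E,\Lie_n)=\widetilde H_E^{n-3}(\Pi)$. For $B$, $r$ and $m$ as above, restriction and reduction modulo $p$ give a class
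\[ u_B\in\widetilde H_B^{n-3}(\Pi^B,\Fp)=H^{n-m-r}(B,\Fp)\otimes\widetilde H^{d_r}(\Pi^B,\Fp). \]
We prove that $u_B=0$ by induction on $r$. If $r=1$, then $n-m-1$ is odd, because $k\geq2$. Hence $H^{n-m-1}(B,\Z)=0$, and $u_B$ is the reduction of a zero class.

Let $r\geq2$, let $B'\subseteq B$ have index $p$, and write $B=B'\times C$. With coefficients in $\Fp$, we have
\[ \widetilde H_B^*(\Pi^{B'})=H^*(B')\otimes\widetilde H_C^*(\Pi^{B'}). \]
The second factor begins in degree $d_{r-1}$, where it embeds into $\widetilde H^{d_{r-1}}(\Pi^{B'})$. Since $u_{B'}=0$, the restriction of $u$ involves only degrees at least $d_{r-1}+1$ in that factor. We restrict further to $\Pi^B$ and note that $d_{r-1}+1-d_r=(p-1)m$. It follows that
\[ u_B\in H^*(B')\otimes H^{\geq(p-1)m}(C)\otimes\widetilde H^{d_r}(\Pi^B). \]
Now $H^*(B,\Fp)$ is free over the polynomial ring generated by the classes of degree $1$ if $p=2$, and by their Bocksteins if $p$ is odd. We have shown that $u_B$ is divisible by the power, of cohomological degree $(p-1)m$, of the linear form defining $B'$. There are $(p^r-1)/(p-1)$ subgroups $B'$, and their linear forms are pairwise coprime. Thus $u_B$ is divisible by a polynomial of degree $m(p^r-1)=n-m$. Since $n-m-r<n-m$, we conclude that $u_B=0$.

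In positive degrees, $H^*(E,\Z)$ embeds into $H^*(E,\Fp)$. As $n-1-k>0$, the vanishing of $u_E$ shows that $u$ restricts to zero in $\widetilde H_E^{n-3}(\Pi^E)$. Hence $u$ comes from $H_E^*(\Pi,\Pi^E)$. The cochain modules of that pair are sums of modules induced from proper subgroups, so that $u$ is killed by a power of $e$.
\end{proof}

\begin{Lemma}\label{detect}
Let $H$ be an abelian group with trivial $\Sigma_n$-action. A non-zero element of $(\Lie_n\otimes H)^{\Sigma_n}$ of $p$-power order has non-zero image in $h^0(H)$.
\end{Lemma}

\begin{proof}
Applying a suitable character, we may assume that $H=\Q/\Z$. Since $(\Lie_n\otimes\Q)^{\Sigma_n}=0$, the connecting homomorphism to $H^1(\Sigma_n,\Lie_n)$ is injective. It suffices to show that the $p$-primary part of the latter group embeds into $h^1(\Z)$.

Let $\Gamma=E\rtimes GL_k(\Fp)$ be the normalizer of $E$ in $\Sigma_n$. Arone and Dwyer \cite{AD} proved that the map of reduced homotopy orbit spaces
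\[ (S^n\wedge(\Pi^E)^\diamond)_{h\Gamma}\longrightarrow(S^n\wedge\Pi^\diamond)_{h\Sigma_n} \]
is an isomorphism in mod $p$ homology. Here $\diamond$ is unreduced suspension and $\Sigma_n$ permutes the factors of $S^n=(S^1)^{\wedge n}$. By the Thom isomorphism, restriction
\[ H^1(\Sigma_n,\Lie_n)\longrightarrow H^{n-k}(\Gamma,\St\otimes\sgn) \]
is therefore bijective after localization at $p$. The Steinberg module is projective over $\Z_{(p)}GL_k(\Fp)$. Hence, the Lyndon--Hochschild--Serre spectral sequence shows that the localized target embeds into $H^{n-k}(E,\Z)\otimes\St$. No non-zero element of the last group is killed by a power of $e$, as one sees by reducing modulo $p$.
\end{proof}

We now fix a presentation $G=F/R$ and consider the complex of $\Z\Sigma_n$-modules
\[ U:\quad(R_{ab}^{\otimes n})_G\stackrel{d}{\longrightarrow}(P^{\otimes n})_G\stackrel{d}{\longrightarrow}((\Z G)^{\otimes n})_G \]
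in degrees $0,1,2$, with differentials induced by $\mu^{\otimes n}$ and $\sigma^{\otimes n}$. Let $H=H^0(U)$.

\begin{Lemma}\label{split}
The group $\Sigma_n$ acts trivially on $H$, and $h^0(H)\to h^0(U)$ is injective.
\end{Lemma}

\begin{proof}
We let $\Sigma_n$ act on ${\mathcal C}^{\otimes n}$ with the usual signs, and consider the complex
\[ \Omega:\quad R_{ab}^{\otimes n}\longrightarrow({\mathcal C}^{\otimes n})^0\longrightarrow\cdots\longrightarrow({\mathcal C}^{\otimes n})^{2n-1} \]
in degrees $0,\ldots,2n$. Its only cohomology is the trivial $(G\times\Sigma_n)$-module $\Z$ in degree $2n$, and its terms of positive degree are $\Z G$-free. Hence, in the derived category of $\Z\Sigma_n$, the complex $\Omega_G$ is the canonical truncation in degrees $\geq0$ of
\[ \Z\otimes^L_{\Z G}\Omega\simeq(\Z\otimes^L_{\Z G}\Z)[-2n]. \]
The latter is a complex of abelian groups with trivial action, and so is the direct sum of its shifted cohomology groups. Thus $H=H^0(\Omega_G)\simeq H_{2n}(G,\Z)$ has trivial action and $h^0(H)\to h^0(\Omega_G)$ is injective.

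It remains to compare $\Omega_G$ with $U$. Let $\Omega'$ be the quotient of $\Omega$ obtained by replacing ${\mathcal C}$ by $P\to\Z G$. Let $\Omega''$ agree with $\Omega'$ in degrees $0$ and $1$, and in degree $j+1\geq2$ have the $j$-th term of $(\Z G\stackrel{1}{\to}\Z G)^{\otimes n}$; its differential in degree $1$ is $\sigma^{\otimes n}$ followed by the first differential of that tensor power. The map $\sigma$ induces a chain map $\Omega'\to\Omega''$, which is bijective in degrees $0$, $1$ and $n+1$. We obtain maps
\[ \Omega_G\longrightarrow\Omega'_G\longrightarrow\Omega''_G\longleftarrow U, \]
all of which are the identity in degrees $0$ and $1$. The last one is a quasi-isomorphism, since $(\Z G\stackrel{1}{\to}\Z G)^{\otimes n}$ is contractible over $\Z G$. The group $E$ stabilizes no proper non-empty set of tensor factors. Hence the terms of the kernel of the first map, and the terms of $\Omega'_G$ and $\Omega''_G$ in degrees $2,\ldots,n$, are sums of modules induced from proper subgroups of $E$. Therefore all three maps induce isomorphisms on $h^*$.
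\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $x\in I_n(G,\Z)$ and $z=l_n(x)$. Then $z\in H$ by Corollary \ref{kerP}, and $z$ has $p$-power order by Theorem \ref{exp}. We choose $v\in\Lie_n\otimes U^0$ with $\pi(v)=x$. By \eqref{norm},
\[ \nu v=\sum_{s\in\Sigma_n}s\otimes z. \]
This element lies in $(\Lie_n\otimes H)^{\Sigma_n}$, because $\Lie_n$ is a $\Z$-direct summand of $\Z\Sigma_n$. In view of Lemmas \ref{detect} and \ref{split}, it suffices to show that its class in $h^0(U)$ is zero.

\medskip
{\em Step 1: lifting the class.} By Corollary \ref{kerP}, we have $\pi(dv)=0$ in $H_0(G,\LL_nP)$. By Lemma \ref{kerpi}, the element $dv$ has the same class in $H_0(\Sigma_n,\Lie_n\otimes U^1)$ as a finite sum of elements
\[ t_i=[w_i,w_i']\otimes a_i\otimes a_i,\qquad a_i\in P^{\otimes n/2}. \]
The sum is empty if $p$ is odd. If $p=2$, the involution $\tau$ that interchanges the two halves of $\{1,\ldots,n\}$ satisfies $\tau t_i=-t_i$. Let $J$ be the direct sum, over all $i$, of the $\Z\Sigma_n$-modules induced from the non-trivial rank one module $\Z^-$ of $\langle\tau\rangle$, and let $\phi:J\to\Lie_n\otimes U^1$ send the $i$-th generator to $t_i$. (For odd $p$, we have $J=0$.) The complex
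\[ {\mathcal J}:\quad J\stackrel{d\phi}{\longrightarrow}\Lie_n\otimes U^2, \]
placed in degrees $1$ and $2$, maps to $\Lie_n\otimes U$.

We claim that $[\nu v]\in\widehat H^0(\Sigma_n,\Lie_n\otimes U)$ comes from $\widehat H^0(\Sigma_n,{\mathcal J})$. In the quotient complex $\Lie_n\otimes(U^0\to U^1)$, we regard $v$ as a Tate cochain of degree $-1$. Its total coboundary is $(\nu v,\pm dv)$. Hence the image of $[\nu v]$ in the Tate cohomology of that quotient is, up to sign, the image of
\[ [dv]=\Big[\sum_it_i\Big]\in\widehat H^{-1}(\Sigma_n,\Lie_n\otimes U^1). \]
This class comes from $\widehat H^{-1}(\Sigma_n,J)$, since the generators of $J$ have norm zero. The claim follows by comparing the long exact sequences of ${\mathcal J}$ and $\Lie_n\otimes U$ with respect to their common subcomplex $(\Lie_n\otimes U^2)[-2]$.

Let $\omega\in\widehat H^0(E,{\mathcal J})$ be the restriction of such a lift. As a $\Z E$-module, $J$ is a sum of modules induced from subgroups of order at most $2$, and these are proper. Hence, after inverting $e$, the class $\omega$ comes from an element $f\in h^{-2}(U^2)$. It remains to show that $f=0$.

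\medskip
{\em Step 2: the coordinates of $f$.} The module $U^2$ is the permutation module on the set of diagonal $G$-orbits in $G^n$. Thus $h^*(U^2)$ is a direct sum of copies of $h^*(\Z)$, one for each orbit $\rho$ fixed by $E$. The projections are induced by the coordinate maps $\varepsilon_\rho:U^2\to\Z$.

Let $\rho$ be a fixed orbit of non-constant tuples. All tuples in $\rho$ have the same stabilizer $E_\rho$ in $E$, which is proper because $E$ is transitive. We choose a non-zero $c\in H^2(E,\Z)$ that restricts to zero on $E_\rho$, and put $\psi=(1\otimes\varepsilon_\rho)d\phi:J\to\Lie_n$. We claim that
\begin{equation}\label{ext}
c\psi=0\quad\mbox{in}\quad\mathrm{Ext}^2_{\Z E}(J,\Lie_n).
\end{equation}
A non-free summand in the Mackey decomposition of $J$ is generated by the translate of the $i$-th generator by some $s\in\Sigma_n$, and is induced from $\langle\tau'\rangle$, where $\tau'=s\tau s^{-1}\in E$. Its Ext group is $\mathrm{Ext}^2_{\Z\langle\tau'\rangle}(\Z^-,\Lie_n)$, which is killed by $2$. If $\tau'\in E_\rho$, then $c$ restricts to zero on $\langle\tau'\rangle$ and we are done. Otherwise, we write $\sigma^{\otimes n/2}(a_i)=\sum_gn_gg$, where $g$ runs over $G^{n/2}$. The value of $\psi$ on the generator of the summand is $s[w_i,w_i']$ multiplied by
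\[ \sum_{s(g,g')\in\rho}n_gn_{g'}. \]
Interchanging $g$ and $g'$ preserves the index set, since $\tau'\rho=\rho$, and has no fixed point on it, since $\tau'\notin E_\rho$. Hence this integer is even and $\psi$ is divisible by $2$ on the summand. This proves \eqref{ext}.

By \eqref{ext}, the morphism $c(1\otimes\varepsilon_\rho):(\Lie_n\otimes U^2)[-2]\to\Lie_n$ extends to a morphism ${\mathcal J}\to\Lie_n$ in the derived category of $\Z E$. The latter sends $\omega$ to an element of $\widehat H^0(E,\Lie_n)$ whose image in $h^0(\Z)$ is $c\,\varepsilon_\rho(f)$. That image is zero by Lemma \ref{inv}. Since $c$ divides $e$, we obtain $\varepsilon_\rho(f)=0$.

Finally, the sum $\varepsilon:U^2\to\Z$ of all coordinates satisfies $\varepsilon d=0$. Thus \eqref{ext} holds for $\varepsilon$ with any $c$, and the same argument gives $\varepsilon(f)=0$. The coordinate of $f$ at the orbit of constant tuples is therefore zero as well. Hence $f=0$ and $z=0$.
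\end{proof}

\noindent
{\bf Remarks 6.6.}
(i) Let $J_n=\ker l_n$. It is asked in \cite[Remarks 4.3(ii)]{EM} whether $\varprojlim J_n=0$ for $n\geq3$. For prime $n$, a negative answer already follows from \cite{IM,GIM}. Theorem \ref{zero} shows that $\varprojlim J_n$ is always the whole of $\varprojlim\gamma_nR/[\gamma_nR,F]$. By Theorems \ref{main} and \ref{exp}, it vanishes for all groups $G$ if and only if $n$ is not a prime power.

(ii) For $G=\Z^{2k+2}$ and $n=p^k$, the limit is $\Z/p$. Hence the bound in Theorem \ref{exp} is optimal for odd $p$. We do not know whether $4$ can always be replaced by $2$. It can if $G$ has no $2$-torsion, and also if $n=2$ and $M=\Z$.

(iii) The hypothesis on $G$ in Theorem \ref{main} cannot be omitted. If $G$ has order $p$, then $I_n(G,\Z)=0$ for all $n\geq2$, whereas $H_{2k+2}(G,\Z/p)=\Z/p$. Theorems \ref{main}, \ref{exp} and \ref{prime} determine $\varprojlim\gamma_nR/[\gamma_nR,F]$ except when $n=p^k$ with $k\geq2$ and $G$ has $p$-torsion. In that case we have bounded its exponent and shown that $\ell_n=0$, but we have no formula for the group itself.

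\begin{thebibliography}{99}

\bibitem{AB} G.Z.\ Arone and D.L.B.\ Brantner, The action of Young subgroups on the partition complex, Publ.\ Math.\ IH\'ES 133 (2021), 47--156.

\bibitem{AD} G.Z.\ Arone and W.G.\ Dwyer, Partition complexes, Tits buildings and symmetric products, Proc.\ London Math.\ Soc.\ 82 (2001), 229--256.

\bibitem{BW} A.\ Bj\"orner and J.W.\ Walker, A homotopy complementation formula for partially ordered sets, European J.\ Combin.\ 4 (1983), 11--19.

\bibitem{six} A.K.\ Bousfield, E.B.\ Curtis, D.M.\ Kan, D.G.\ Quillen, D.L.\ Rector and J.W.\ Schlesinger, The mod-$p$ lower central series and the Adams spectral sequence, Topology 5 (1966), 331--342.

\bibitem{Br} K.S.\ Brown, Cohomology of Groups, Springer, 1982.

\bibitem{DP} A.\ Dold and D.\ Puppe, Homologie nicht-additiver Funktoren. Anwendungen, Ann.\ Inst.\ Fourier 11 (1961), 201--312.

\bibitem{EM} I.\ Emmanouil and R.\ Mikhailov, A limit approach to group homology, J.\ Algebra 319 (2008), 1450--1461; arXiv:0812.2092.

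\bibitem{GIM} N.\ Golub, V.\ Ionin and L.\ Mukoseev, Functorial languages in homological algebra and lower central series, arXiv:2410.05708.

\bibitem{Gu} C.K.\ Gupta, The free centre-by-metabelian groups, J.\ Austral.\ Math.\ Soc.\ 16 (1973), 294--299.

\bibitem{IM} S.O.\ Ivanov and R.\ Mikhailov, A higher limit approach to homology theories, J.\ Pure Appl.\ Algebra 219 (2015), 1915--1939.

\bibitem{JS} M.\ Johnson and R.\ St\"ohr, Free central extensions of groups and modular Lie powers of relation modules, Proc.\ Amer.\ Math.\ Soc.\ 138 (2010), 3807--3814.

\bibitem{Ku} Yu.V.\ Kuz'min, Free center-by-metabelian groups, Lie algebras and ${\mathcal D}$-groups, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 41 (1977), 3--33.

\bibitem{Qu} D.\ Quillen, On the (co-)homology of commutative rings, Proc.\ Sympos.\ Pure Math.\ 17 (1970), 65--87.

\bibitem{Re} C.\ Reutenauer, Free Lie Algebras, Oxford University Press, 1993.

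\bibitem{Ro} A.\ Robinson, Partition complexes, duality and integral tree representations, Algebr.\ Geom.\ Topol.\ 4 (2004), 943--960.

\bibitem{S1} R.\ St\"ohr, On torsion in free central extensions of some torsion-free groups, J.\ Pure Appl.\ Algebra 46 (1987), 249--289.

\bibitem{S2} R.\ St\"ohr, Homology of free Lie powers and torsion in groups, Israel J.\ Math.\ 84 (1993), 65--87.

\end{thebibliography}

\end{document}
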